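\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\title{A short proof of the Global Attractor Conjecture\\ in the single linkage class case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Anderson's persistence theorem for weakly reversible mass-action systems with a single linkage class, and hence of the Global Attractor Conjecture for such systems. Near the boundary of a compatibility class, the Horn--Jackson entropy falls at an arbitrarily large rate per unit of distance traveled. But at a small distance $r$ from a boundary point, it exceeds its value at that point by at most a constant times $r$. A trajectory therefore has too little entropy to spend to cover the remaining distance. The proof uses one Lyapunov function, with no tiers, no projected systems and no analysis of faces. It needs neither of Anderson's two hypotheses on the trajectory, allows time-dependent rates, and gives permanence in a few more lines.
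\end{abstract}

\noindent\textbf{Key words.} persistence, permanence, global stability, mass-action kinetics, complex balancing, entropy

\smallskip
\noindent\textbf{AMS subject classifications.} 37C10, 80A30, 92C40, 92D25

\section{Introduction}

The subject of this paper is the long-time behavior of mass-action systems whose reaction diagram is strongly connected. We show, by an argument of about a page, that their positive trajectories stay away from the boundary of the orthant and from infinity. The single linkage class case of the Global Attractor Conjecture follows.

\subsection{Background and statement of the problem}

Horn and Jackson \cite{HJ} found an entropy-like Lyapunov function for complex-balanced systems, and used it to prove that a positive complex-balanced equilibrium is locally stable within its compatibility class. The corresponding global statement goes back to Horn \cite{Horn} and was named in \cite{CDSS}.

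\medskip
\noindent\textbf{Global Attractor Conjecture.} If a mass-action system has a complex-balanced equilibrium $c\in\R^N_{>0}$, then every trajectory in the positive compatibility class of $c$ converges to $c$.
\medskip

The obstacle is that the entropy is finite on the boundary of the orthant, so its decrease alone does not keep a trajectory away from that boundary.

\begin{definition}
Let $\phi(t,x_0)$ denote the trajectory from $x_0\in\R^N_{>0}$. Its \emph{$\omega$-limit set} $\omega(x_0)$ consists of the limits of sequences $\phi(t_n,x_0)$ with $t_n\to\infty$. The trajectory is \emph{persistent} if $\liminf_{t\to\infty}\phi_i(t,x_0)>0$ for every $i$.
\end{definition}

Anderson overcame the obstacle for connected reaction diagrams.

\medskip
\noindent\textbf{Anderson's theorem} \cite[Theorem 4.10]{A}\textbf{.} \emph{Consider a weakly reversible mass-action system with a single linkage class, and let $x_0\in\R^N_{>0}$. Suppose that
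\begin{enumerate}
\item $\phi(t,x_0)$ is bounded, and
\item $\omega(x_0)\subset\partial\R^N_{\ge0}$ or $\omega(x_0)\subset\R^N_{>0}$.
\end{enumerate}
Then $\omega(x_0)\cap\partial\R^N_{\ge0}=\emptyset$, and the trajectory is persistent.}
\medskip

His proof sorts the monomials into tiers along subsequences, obtains conservation relations from Stiemke's theorem, and projects the dynamics onto the species that approach zero. It also covers rates that vary in time between positive bounds. He removed the first hypothesis in \cite{Abound}. Gopalkrishnan, Miller and Shiu \cite{GMS} removed both, and proved permanence for the larger class of strongly endotactic networks by means of toric jets and the projection argument of \cite{GMSproj}. A proof of their result by tiers is given in \cite{ACKN}.

The simplest earlier proof that we know is that of Boros and Hofbauer \cite{BH}. They combine an estimate along directed paths with Birch's theorem. For each face of the compatibility class they then form a projected system, and show that a partial entropy, summed over the species vanishing on that face, decreases nearby. Boundary limit points are excluded by choosing one with a maximal zero set, and permanence is obtained by induction over the faces.

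Networks with several linkage classes require more. Low-dimensional cases were settled in \cite{CNP,Pantea}, and Wiuf \cite{Wiuf} treats a class of complex-balanced systems using partial entropies. The general case is the subject of Craciun's work on toric differential inclusions \cite{Craciun} and of two recent preprints of OpenAI \cite{OAI1,OAI2}, which prove boundedness, persistence and permanence for all weakly reversible systems with constant rates. The proof in \cite{OAI1} constructs an invariant polytope from a piecewise affine function, which is built by a multiscale induction on the dimension. These general arguments are considerably longer than the one given here, and we use none of them.

\subsection{Results in this paper}

We prove Anderson's theorem without either hypothesis and with time-dependent rates (Theorem \ref{thm:main}). The statement is known \cite{GMS,BH}, and our contribution is the proof. Write $V(x)=\sum_i(x_i\ln x_i-x_i)$. The proof compares two inequalities.
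\begin{itemize}
\item For \emph{every} $K$, trajectories satisfy $\frac{d}{dt}V\le -K|\dot x|$ outside a compact subset of their positive compatibility class.
\item For each boundary point $z$ there is \emph{some} $L$ such that $V(x)\le V(z)+L|x-z|$ near $z$.
\end{itemize}
By the first, going from distance $r$ to the point $z$ would lower $V$ by at least $Kr$. By the second, $V$ can fall by at most $Lr$ on the way. Taking $K>L$ finishes the proof. This comparison treats all boundary points alike. It replaces the projected systems, partial entropies, maximal zero sets and induction over faces of \cite{BH}, and to our knowledge it has not been used for this problem before.

The ingredients have precedents. The first inequality is a reformulation of Anderson's observation that a whole family of entropies decreases near the boundary (see Remark \ref{rem:family}). Step 1 of its proof condenses the path estimate of \cite[Section 5]{BH}, which comes from \cite{DFJN,Boros}; a similar propagation of bounds along paths appears in \cite{Wiuf}. Step 2 is the standard coercivity estimate behind Birch's theorem \cite{HJ,Feinberg}. Bounding the length of a path by the drop in a Lyapunov function is familiar from \L ojasiewicz's work on gradient flows \cite{Loj}.

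Section \ref{sec:prelim} fixes notation and recalls the classical facts about complex balance. Section \ref{sec:main} contains the proof, followed by the Global Attractor Conjecture and permanence as corollaries. Section \ref{sec:example} illustrates the first inequality.

\section{Preliminary concepts and definitions}\label{sec:prelim}

Throughout, $|u|=\sum_i|u_i|$ for $u\in\R^N$. For $x\in\R^N_{>0}$ we write $x^y=\prod_i x_i^{y_i}$ and $\ln x=(\ln x_1,\dots,\ln x_N)$.

\medskip
\noindent\textbf{Reaction networks.} A \emph{reaction network} on species $S_1,\dots,S_N$ consists of a finite set $\C\subset\Z^N_{\ge0}$ of \emph{complexes} and a finite nonempty set of \emph{reactions} $y_k\to y_k'$ between distinct complexes. Its \emph{reaction diagram} is the directed graph with these vertices and edges, and the connected components of the diagram are the \emph{linkage classes}. The network is \emph{weakly reversible} if each linkage class is strongly connected. So a network is weakly reversible with a single linkage class exactly when every complex can be reached from every other by a directed path.

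\medskip
\noindent\textbf{Dynamics.} A system with \emph{bounded mass-action kinetics} is an equation
\begin{equation}\label{eq:ode}
\dot x=f(x,t):=\sum_k\kappa_k(t)\,x^{y_k}(y_k'-y_k),\qquad \eta\le\kappa_k(t)\le1/\eta\quad(t\ge0),
\end{equation}
where $\eta>0$ and the $\kappa_k$ are measurable. Constant $\kappa_k$ give ordinary \emph{mass-action kinetics}. Solutions are absolutely continuous, and statements about derivatives hold almost everywhere. We consider each solution on its maximal forward interval of existence in $\R^N_{>0}$. This interval is infinite whenever the solution stays in a compact subset of $\R^N_{>0}$.

Let $S$ be the span of the vectors $y_k'-y_k$. Since $f$ takes values in $S$, each solution remains in one \emph{positive compatibility class} $P=(p+S)\cap\R^N_{>0}$, where $p\in\R^N_{>0}$. Its speed is bounded by a positive continuous function of position:
\begin{equation}\label{eq:speed}
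|f(x,t)|\le\rho(x):=\frac1\eta\sum_k x^{y_k}|y_k'-y_k|.
\end{equation}

\noindent\textbf{Entropy.} Let $v(\xi)=\xi\ln\xi-\xi$ with $v(0)=0$, and let $V(x)=\sum_i v(x_i)$. The function $V$ is continuous on $\R^N_{\ge0}$ and has bounded sublevel sets. Along solutions, $\frac{d}{dt}V(x)=\ln x\cdot f(x,t)$.

\subsection{Complex-balanced equilibria}

Suppose that the rates are constant. A point $c\in\R^N_{>0}$ is a \emph{complex-balanced equilibrium} if, for each $y\in\C$, the sum of $\kappa_kc^{y_k}$ over the reactions leaving $y$ equals the sum over those entering $y$. Equivalently,
\begin{equation}\label{eq:cb}
\sum_k\kappa_kc^{y_k}\bigl(g(y_k')-g(y_k)\bigr)=0\qquad\text{for every } g:\C\to\R.
\end{equation}
The following classical lemma \cite{HJ,Feinberg} is needed only for Corollary \ref{cor:gac}.

\begin{lemma}\label{lem:cb}
Let $c$ be a complex-balanced equilibrium, and let $P$ be its positive compatibility class. Then the network is weakly reversible, and every trajectory that stays in a compact subset of $P$ converges to $c$.
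\end{lemma}

\begin{proof}
In \eqref{eq:cb}, let $g$ be the indicator of the set of complexes reachable from a given one. No term is negative, so all terms vanish. Thus no reaction enters or leaves the set, which is therefore a whole linkage class. This proves weak reversibility.

Let $x\in P$ and $u=\ln x-\ln c$. By the inequality $e^\alpha(\beta-\alpha)\le e^\beta-e^\alpha$ and \eqref{eq:cb},
\[
\frac{d}{dt}\bigl(V(x)-x\cdot\ln c\bigr)=\sum_k\kappa_kc^{y_k}e^{u\cdot y_k}(u\cdot y_k'-u\cdot y_k)
\le\sum_k\kappa_kc^{y_k}\bigl(e^{u\cdot y_k'}-e^{u\cdot y_k}\bigr)=0 .
\]
Equality forces $u\perp S$. In that case $(\ln x-\ln c)\cdot(x-c)=0$, and so $x=c$. LaSalle's invariance principle now gives the convergence.
\end{proof}

\section{Main results}\label{sec:main}

We first show that the entropy falls much faster than the trajectory moves, and then deduce persistence.

\subsection{Comparing dissipation with speed}

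\begin{lemma}\label{lem:key}
Let \eqref{eq:ode} be weakly reversible with a single linkage class, and let $P$ be a positive compatibility class. For every $K>0$ there is a compact set $Q_K\subset P$ such that
\begin{equation}\label{eq:key}
\ln x\cdot f(x,t)\le-K\rho(x)\qquad\text{for all } x\in P\setminus Q_K \text{ and } t\ge0 .
\end{equation}
In particular, solutions in $P$ satisfy $\frac{d}{dt}V(x)\le-K|\dot x|$ while they are outside $Q_K$.
\end{lemma}

\begin{proof}
Fix $p\in P$. Suppose that the inequality in \eqref{eq:key} fails at some $x\in P$ and $t\ge0$. We show that $x$ lies in a fixed compact set. The constants $C_1$, $\delta$, $C_2$ and $\varepsilon$ below do not depend on $x$ or $t$.

\emph{Step 1: the monomials are comparable.} Put $M=\max_{y\in\C}x^y$ and $a_y=x^y/M\in(0,1]$, so that $\ln x\cdot(y'-y)=\ln a_{y'}-\ln a_y$. Dividing the inequality $\ln x\cdot f(x,t)>-K\rho(x)$ by $M$, and using $a\ln(1/a)\le1$, we get
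\[
\sum_k\kappa_k(t)\,a_{y_k}\ln\frac1{a_{y_k'}}
<\sum_k\kappa_k(t)\,a_{y_k}\ln\frac1{a_{y_k}}+\frac{K\rho(x)}{M}
\le\frac1\eta\sum_k\bigl(1+K|y_k'-y_k|\bigr).
\]
No term on the left is negative, and $\kappa_k(t)\ge\eta$. Hence $a_y\ln(1/a_{y'})\le C_1$ for every reaction $y\to y'$, that is,
\[
a_{y'}\ge e^{-C_1/a_y}.
\]
So a positive lower bound at the source of a reaction gives one at its product. Some complex has $a_y=1$, and every other complex is reached from it by fewer than $|\C|$ reactions. Therefore $a_y\ge\delta>0$ for all $y\in\C$, and $|\ln x\cdot(y_k'-y_k)|\le\ln(1/\delta)$ for all $k$.

\emph{Step 2: the point $x$ is confined.} Since the vectors $y_k'-y_k$ span $S$, Step 1 gives $(\ln x-\ln p)\cdot u\le C_2|u|$ for all $u\in S$. For $u=x-p$ this reads
\[
\sum_{i=1}^N|x_i-p_i|\,\bigl(|\ln x_i-\ln p_i|-C_2\bigr)\le0 .
\]
The $i$th term is a continuous function of $x_i\in(0,\infty)$ that tends to $+\infty$ at both ends. Each term is thus bounded below, and the inequality then bounds each term above. Hence $x\in[\varepsilon,1/\varepsilon]^N$ for some $\varepsilon>0$, and we take $Q_K=P\cap[\varepsilon,1/\varepsilon]^N$.

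The last assertion of the lemma follows from \eqref{eq:speed}.
\end{proof}

\subsection{Persistence and the Global Attractor Conjecture in the single linkage class case}

\begin{theorem}\label{thm:main}
Let \eqref{eq:ode} be weakly reversible with a single linkage class. Let $A$ be a nonempty compact subset of a positive compatibility class $P$. Then the solutions that start in $A$, at any time $t_0\ge0$, exist for all $t\ge t_0$ and remain in one compact subset of $P$.

In particular, for every $x_0\in\R^N_{>0}$ the trajectory $\phi(t,x_0)$ is bounded and persistent, and $\omega(x_0)\cap\partial\R^N_{\ge0}=\emptyset$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of points visited by these solutions. It suffices to show that the closure $\overline\Gamma$ is bounded and misses $\partial\R^N_{\ge0}$. Since $V$ does not increase along solutions outside $Q_1$, we have $V\le\max_{A\cup Q_1}V$ on $\Gamma$. So $\overline\Gamma$ is bounded.

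Suppose that $z\in\overline\Gamma\cap\partial\R^N_{\ge0}$. The function $v$ is differentiable on $(0,\infty)$ and has a local maximum at $0$. Summing over the coordinates, we find an $L\ge0$ such that
\begin{equation}\label{eq:cone}
V(x)\le V(z)+L|x-z|\qquad\text{for all } x\in\R^N_{\ge0}\text{ near } z.
\end{equation}
Put $K=L+1$. Choose $r>0$ so small that the ball $B=\{x\in\R^N_{\ge0}:|x-z|\le r\}$ is disjoint from the compact set $A\cup Q_K$, and \eqref{eq:cone} holds on $B$.

Let $x(t)$ be a point of $\Gamma$ with $|x(t)-z|<r$. The solution $x(\cdot)$ started outside $B$, so there is a last time $s<t$ at which $|x(s)-z|=r$. During $[s,t]$ it stays in $B$ and travels a distance of at least $r-|x(t)-z|$. By Lemma \ref{lem:key} and \eqref{eq:cone},
\[
V(x(t))\le V(x(s))-K\int_s^t|\dot x(\tau)|\,d\tau\le V(z)+Lr-K\bigl(r-|x(t)-z|\bigr).
\]
Now let the point $x(t)$ tend to $z$ within $\Gamma$. Since $V$ is continuous, we obtain $V(z)\le V(z)-r$, a contradiction.
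\end{proof}

Theorem \ref{thm:main} contains Anderson's theorem and its time-dependent version \cite[Corollary 4.12]{A}. It also gives the Global Attractor Conjecture for one linkage class \cite[Corollary 4.11]{A}.

\begin{corollary}\label{cor:gac}
Suppose that a mass-action system with a single linkage class has a complex-balanced equilibrium $c\in\R^N_{>0}$. Then every trajectory in the positive compatibility class of $c$ converges to $c$.
\end{corollary}

\begin{proof}
The network is weakly reversible by Lemma \ref{lem:cb}. By Theorem \ref{thm:main} each such trajectory stays in a compact subset of the class, so it converges to $c$ by Lemma \ref{lem:cb}.
\end{proof}

\begin{remark}\label{rem:family}
Up to an additive constant, the entropy centered at $\overline x\in\R^N_{>0}$ is $V(x)-x\cdot\ln\overline x$. The $2^N$ entropies with $\ln\overline x\in\{-K,K\}^N$ all have nonpositive derivative exactly when $\frac{d}{dt}V\le-K|\dot x|$. Thus the decreasing family of Lyapunov functions in \cite[Lemma 4.7]{A} already encodes a bound on length. It is used there to show that a projected trajectory converges to a point. Applied locally, together with \eqref{eq:cone}, it excludes each boundary point directly.
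\end{remark}

The structure of the reaction diagram was used only once, in Step 1 of Lemma \ref{lem:key}, to reach every complex from one with the largest monomial. The lemma does not extend to two linkage classes, as the examples in \cite[Section 7]{BH} show.

Finally, we recover the permanence theorem of \cite{GMS,BH} for these systems.

\begin{corollary}
Let \eqref{eq:ode} be weakly reversible with a single linkage class. Each positive compatibility class $P$ has a compact subset in which every solution in $P$ eventually remains.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, a solution in $P$ stays in some compact subset of $P$, on which $V$ is bounded and $\rho$ has a positive lower bound. If the solution never met $Q_1$, then \eqref{eq:key} would drive $V$ to $-\infty$. So every solution in $P$ meets $Q_1$. From then on it stays in the compact set given by Theorem \ref{thm:main} for $A=Q_1$.
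\end{proof}

\section{Example}\label{sec:example}

Consider the cycle
\[
S_1+S_2\ \longrightarrow\ 2S_1+S_2\ \longrightarrow\ S_1+2S_2\ \longrightarrow\ S_1+S_2
\]
with all rate constants equal to one. Here $P=\R^2_{>0}$, and
\[
\dot x_1=x_1x_2(1-x_1),\qquad \dot x_2=x_1x_2(x_1-x_2).
\]
Every boundary point is an equilibrium, and both $|\dot x|$ and $\frac{d}{dt}V$ tend to zero there. In their quotient the factor $x_1x_2$ cancels:
\[
\frac{\frac{d}{dt}V}{|\dot x|}=\frac{(1-x_1)\ln x_1+(x_1-x_2)\ln x_2}{|1-x_1|+|x_1-x_2|}.
\]
As $x\to(0,b)$ with $b\ge0$, the first term of the numerator tends to $-\infty$ and the second is bounded above. As $x\to(b,0)$ with $b>0$, the first is bounded and the second tends to $-\infty$. The denominator stays bounded, so the quotient tends to $-\infty$ at every boundary point, as Lemma \ref{lem:key} requires. The point $(1,1)$ is complex-balanced, and by Corollary \ref{cor:gac} it attracts all of $\R^2_{>0}$.

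\begin{thebibliography}{99}

\bibitem{A} D.~F. Anderson, \emph{A proof of the Global Attractor Conjecture in the single linkage class case}, SIAM J. Appl. Math. 71 (2011), 1487--1508.

\bibitem{Abound} D.~F. Anderson, \emph{Boundedness of trajectories for weakly reversible, single linkage class reaction systems}, J. Math. Chem. 49 (2011), 2275--2290.

\bibitem{ACKN} D.~F. Anderson, D. Cappelletti, J. Kim, and T. Nguyen, \emph{Tier structure of strongly endotactic reaction networks}, arXiv:1808.05328.

\bibitem{Boros} B. Boros, \emph{Existence of positive steady states for weakly reversible mass-action systems}, SIAM J. Math. Anal. 51 (2019), 435--449.

\bibitem{BH} B. Boros and J. Hofbauer, \emph{Permanence of weakly reversible mass-action systems with a single linkage class}, SIAM J. Appl. Dyn. Syst. 19 (2020), 352--365; arXiv:1903.03071.

\bibitem{Craciun} G. Craciun, \emph{Toric differential inclusions and a proof of the Global Attractor Conjecture}, arXiv:1501.02860v3 (2026).

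\bibitem{CDSS} G. Craciun, A. Dickenstein, A. Shiu, and B. Sturmfels, \emph{Toric dynamical systems}, J. Symbolic Comput. 44 (2009), 1551--1565.

\bibitem{CNP} G. Craciun, F. Nazarov, and C. Pantea, \emph{Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math. 73 (2013), 305--329.

\bibitem{DFJN} J. Deng, M. Feinberg, C. Jones, and A. Nachman, \emph{On the steady states of weakly reversible chemical reaction networks}, preprint, 2011.

\bibitem{Feinberg} M. Feinberg, \emph{Lectures on Chemical Reaction Networks}, Mathematics Research Center, University of Wisconsin--Madison, 1979.

\bibitem{GMSproj} M. Gopalkrishnan, E. Miller, and A. Shiu, \emph{A projection argument for differential inclusions, with applications to persistence of mass-action kinetics}, SIGMA 9 (2013), 025.

\bibitem{GMS} M. Gopalkrishnan, E. Miller, and A. Shiu, \emph{A geometric approach to the Global Attractor Conjecture}, SIAM J. Appl. Dyn. Syst. 13 (2014), 758--797.

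\bibitem{Horn} F. Horn, \emph{The dynamics of open reaction systems}, in Mathematical Aspects of Chemical and Biochemical Problems and Quantum Chemistry, SIAM--AMS Proc. 8 (1974), 125--137.

\bibitem{HJ} F. Horn and R. Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal. 47 (1972), 81--116.

\bibitem{Loj} S. \L ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Universit\`a di Bologna, 1984, 115--117.

\bibitem{OAI1} OpenAI, \emph{Boundedness and persistence of weakly reversible mass-action systems}, preprint, 25 September 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Uniform permanence in weakly reversible mass-action systems}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem{Pantea} C. Pantea, \emph{On the persistence and global stability of mass-action systems}, SIAM J. Math. Anal. 44 (2012), 1636--1673.

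\bibitem{Wiuf} C. Wiuf, \emph{A proof of the Global Attractor Conjecture in a special case}, arXiv:2609.24553 (2026).

\end{thebibliography}

\end{document}
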